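# The three-dimensional Maxwell–Klein–Gordon system: unconditional uniqueness for $s>2-\sqrt2$ and ill-posedness at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Maxwell–Klein–Gordon system on $\mathbb R^{1+3}$ are unconditionally unique when the scalar field is bounded in $H^s$, $s>2-\sqrt2\approx0.586$, and the potential is bounded in $H^r$, $r>1/2$. The result holds for large data and in the Coulomb, Lorenz and temporal gauges. The best previous exponent was $s\approx0.907$. We also prove norm inflation at the scale-invariant regularity $s=1/2$. Thus the Machedon–Sterbenz theorem is sharp, and the critical small-data theory of higher dimensions has no three-dimensional analogue.

## 1. Introduction

With metric $(-,+,+,+)$, $D_\mu=\partial_\mu+iA_\mu$, $F=dA$ and $m\ge0$, the system is
$$\partial^\mu F_{\mu\nu}=\operatorname{Im}(\bar\phi D_\nu\phi),\qquad D^\mu D_\mu\phi=m^2\phi. \tag{1.1}$$
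Write $\mathbf A=(A_1,A_2,A_3)$ and $E_j=F_{0j}$. For data in $H^s\times H^{s-1}$, the energy corresponds to $s=1$ and scaling to $s=1/2$.

### Previous results

*Existence.* Global solutions were constructed by Eardley–Moncrief [EM] for smooth data and by Klainerman–Machedon [KM] for $s\ge1$. Keel–Roy–Tao [KRT] reached $s>\sqrt3/2$ and Gavrus [G] reached $s>5/6$. Local well-posedness for $s>3/4$ is due to Cuccagna [C]; see [P1] for large data. Machedon–Sterbenz [MS] reached $s>1/2$. These constructions give uniqueness only in restricted classes of solutions.

*Unconditional uniqueness.* In the energy class this was proved by Masmoudi–Nakanishi [MN1] in Coulomb gauge, Selberg–Tesfahun [ST] in Lorenz gauge, and Pecher [P2] in temporal gauge. Below the energy, the best results I know are Pecher's [P1]: $s>0.914$ in Coulomb gauge and $s>0.907$ in Lorenz gauge, approximately.

*Critical regularity.* The small-data theory in $\dot H^{n/2-1}(\mathbb R^n)$ is due to Rodnianski–Tao [RT] for $n\ge6$ and Krieger–Sterbenz–Tataru [KST] for $n\ge4$. The latter authors explicitly leave open whether their theorem holds for $n=3$.

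### New results

For $1/2<r\le1$ let $\mathcal H^r=H^r+\dot H^1$, with norm $\|\nabla a\|_{H^{r-1}}$. For $1/2<s\le1$ let $\mathcal E^{s,r}$ be the class on $[0,T]$ defined by
$$\phi\in L^\infty H^s,\quad \partial_t\phi\in L^\infty H^{s-1},\quad A_\mu\in L^\infty\mathcal H^r,\quad \partial_t\mathbf A\in L^\infty H^{r-1}.$$
The Sobolev product law gives
$$\mathcal H^r\cdot H^\ell\subset H^{\ell-1}\qquad(-\tfrac12\le\ell\le\tfrac32). \tag{1.2}$$
Hence (1.1) makes sense in distributions in this class, and $(\mathbf A,E,\phi,D_t\phi)$ is weakly continuous in time. We call its value at $t=0$ the data.

**Theorem 1.** *Let $s>2-\sqrt2$ and $r>1/2$. Two solutions in $\mathcal E^{s,r}$ with the same data satisfy $(A',\phi')=(A+d\chi,e^{-i\chi}\phi)$ with $\chi(0)=0$. They are equal if both are in Coulomb gauge, or both are in temporal gauge, or both are in Lorenz gauge with the same $A_0(0)$.*

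No smallness, strong continuity in time, or space-time bound is assumed. The theorem covers the whole range $s>3/4$ of the conditional theory in [P1], including its Lorenz class $r=2s-1-$. It also covers most of the range $1/2<s\le3/4$ of [MS].

**Theorem 2.** *Let $0<t_*\le1$ and $\varepsilon>0$. There is a smooth finite-energy solution in Coulomb gauge with*
$$A(0)=0,\quad F(0)=0,\quad \partial_t\phi(0)=0,\quad \|\phi(0)\|_{H^{1/2}}<\varepsilon,$$
*such that $N^{-1/2}\|P_NF(t_*)\|_{L^2}>1/\varepsilon$ for some dyadic $N\ge2$. The function $\phi(0)$ is Schwartz, with Fourier support in a single dyadic annulus.*

So the solution map is unbounded on every neighbourhood of zero in $H^{1/2}\times H^{-1/2}$. The same holds in the homogeneous spaces and in every critical $L^2$-based Besov space. This answers the question of [KST] negatively.

I do not settle unconditional uniqueness for $1/2<s\le2-\sqrt2$, and I do not claim that $2-\sqrt2$ is sharp.

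### Method

The frequency-$N$ part of any solution behaves like a free wave for a time $N^{-1}$. We show that if this holds for times $N^{-\alpha}$, then it holds with a smaller $\alpha$, and we iterate until $\alpha$ is near zero.

The main obstacle is the low-frequency current generated by very high frequencies, which are known to be free only for very short times. Below a threshold frequency we use the elliptic–hyperbolic cancellation discovered in [MS]. Above it we use only the total size of the current. Balancing the two gives $2-\sqrt2$.

Frequency-dependent time intervals are used as in [KTz, IKT], and infinite iteration of regularity as in [MN2, P1]. Section 3 proves the version of the Machedon–Sterbenz estimate that we need; see also [DFS]. Theorem 2 uses a high-frequency limit in which charge moves at the speed of light. Such limits were studied by Salvi [Sa].

## 2. Preliminaries

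Frequencies $K,M,N\ge1$ are dyadic, $P_1$ contains all low frequencies, and $\mathbb P$ is the Leray projection. We write $\lessapprox$ for $\le C_\epsilon K^{C\epsilon}$. Here $K$ is the frequency of the potential or product under discussion, so there is no loss in input frequencies much larger than $K$.

### 2.1 Reduction to Coulomb gauge

Define $\chi$ by
$$\nabla\chi(0)=-(1-\mathbb P)\mathbf A(0),\qquad \partial_t\chi=-\Delta^{-1}\operatorname{div}\partial_t\mathbf A.$$
Then $\nabla_{t,x}\chi\in L^\infty\mathcal H^r$. By (1.2) and the product rule, multiplication by $e^{-i\chi}$ is bounded on $L^2$ and $H^1$. Interpolation, the product rule again, and duality extend this to $H^\ell$ for $|\ell|\le3/2$.

Since $s-2>-3/2$, the usual covariance identities follow by mollification. Thus $(A+d\chi,e^{-i\chi}\phi)$ is a Coulomb solution in $\mathcal E^{s,r}$. Two solutions with the same data can be given the same $\chi(0)$.

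It therefore suffices to prove Theorem 1 in Coulomb gauge. Indeed, the resulting gauge function satisfies $\partial_t\chi=0$ in the temporal case, and $\Box\chi=0$ with zero data in the Lorenz case.

### 2.2 Half waves

Let $\Lambda$ have symbol $\max(1,|\xi|)$. For $\sigma=\pm$ put
$$f_\sigma=\tfrac12\big(\Lambda^{1/2}\phi-i\sigma\Lambda^{-1/2}D_t\phi\big),\qquad\text{so that}\quad \phi=\Lambda^{-1/2}(f_++f_-).$$
For functions $u_1,u_2$ carrying signs $\sigma_1,\sigma_2$, let $j_\mu(u_1,u_2)$ be the product $u_1\bar u_2$ with the following Fourier symbols inserted:
$$j_0=\frac{\sigma_1\Lambda(\xi_1)+\sigma_2\Lambda(\xi_2)}{2\sqrt{\Lambda(\xi_1)\Lambda(\xi_2)}},\qquad \mathbf j=\frac{\xi_1+\xi_2}{2\sqrt{\Lambda(\xi_1)\Lambda(\xi_2)}}.$$
In Coulomb gauge $\partial_t\mathbf A=\mathbb PE$, and (1.1) gives
$$\Delta A_0=\sum_{\sigma,\sigma'}j_0(f_\sigma,f_{\sigma'}),\qquad \Box\mathbf A=\mathbb P\Big(\sum_{\sigma,\sigma'}\mathbf j(f_\sigma,f_{\sigma'})+|\phi|^2\mathbf A\Big). \tag{2.1}$$
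It also gives $(\partial_t-i\sigma|D|)f_\sigma=\mathcal N_\sigma$, where for $g$ of sign $\sigma$
$$\langle\mathcal N_\sigma,g\rangle=i\sigma\int\Big(\sum_{\sigma'}A^\mu j_\mu(f_{\sigma'},g)+\tfrac12|\mathbf A|^2\phi\,\overline{\Lambda^{-1/2}g}\Big)dx+\langle\mathcal L_\sigma f,g\rangle. \tag{2.2}$$
Here $A^\mu j_\mu=\mathbf A\cdot\mathbf j-A_0j_0$, and $\mathcal L_\sigma$ is a multiplier with symbol $O(\langle\xi\rangle^{-1})$. We usually omit signs and write $f_N=P_Nf_\sigma$ and $\phi_N=P_N\phi$.

### 2.3 Function spaces

Set $\|u\|_{X^b}=\|e^{-i\sigma t|D|}u\|_{H^b_tL^2_x}$. For $0<b<1/2$ and $|I|\le1$ we use four facts.

* **(X1)** $\|1_Iu\|_{X^{b'}}\lesssim|I|^{b-b'}\|u\|_{X^b}$ for $0\le b'\le b$.
* **(X2)** If intervals $I'$ partition $I$, then $\|1_Iu\|_{X^b}^2\lesssim\sum_{I'}\|1_{I'}u\|_{X^b}^2$.
* **(X3)** For $t_0\in I$,
$$\|1_Iu\|_{X^b\cap L^\infty L^2}\lesssim\|u(t_0)\|_2+\|1_I(\partial_t-i\sigma|D|)u\|_{X^{-b}+L^1L^2}.$$
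* **(X4)** If $I$ is cut into $n$ equal intervals $I'$, there are free waves $g_{I'}$, with the same spatial frequency localization as $g$, such that
$$\sum_{I'}\|1_{I'}(g-g_{I'})\|_{X^b}\lesssim n^{1/2}\|g\|_{X^b},\qquad \sum_{I'}\|g_{I'}(0)\|_2\lesssim n|I|^{b-1/2}\|g\|_{X^b}.$$

(X1) and (X3) are standard [T, §2.6]. (X2) follows from the double-integral formula for the $H^b$ norm.

For (X4), let $g_{I'}(0)$ be the mean of $e^{-i\sigma t|D|}g$ over $I'$. If $v$ has mean zero on $I'$, then
$$\|1_{I'}v\|_{H^b}^2\lesssim\iint_{I'\times I'}\frac{\|v(t)-v(t')\|^2}{|t-t'|^{1+2b}}\,dt\,dt'.$$
This holds on a unit interval because $b<1/2$, and on shorter intervals by scaling. It gives the first bound. The second follows from Hölder's inequality and (X1).

### 2.4 Strichartz estimates

Let $[u]_K^2=\sum_Q\|P_Qu\|_{L^\infty}^2$, summed over a smooth partition of frequency space into cubes of side $K$. At each time,
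$$\|P_{\lesssim K}(u\bar v)\|_2\lesssim[u]_K\|v\|_2,\qquad \|P_{\lesssim K}(u\bar v)\|_\infty\lesssim[u]_K[v]_K. \tag{2.3}$$
On a cube of side $k\le M$ at frequency $M$, the kernel of $e^{it|D|}$ is $O(k^3(1+|t|k^2/M)^{-1})$. The $TT^*$ argument on unit time intervals then gives the Klainerman–Tataru estimate [KT]: for $u$ of frequency $M$ and $k=\min(K,M)$,
$$\big\|[u]_K\big\|_{L^2_t}\lesssim k^\epsilon(kM)^{1/2}\|u\|_{X^b}. \tag{2.4}$$
In particular, if $u_i$ has frequency $M_i$,
$$\|P_{\lesssim K}(u_1\bar u_2)\|_{L^2L^2}\lessapprox\min(M_1,M_2)\|u_1\|_{X^b}\|u_2\|_{X^b}. \tag{2.5}$$
These bounds hold first for $b>1/2$, and globally in time by square summation over unit intervals. Interpolation with Bernstein's inequality and $X^{1/4}\subset L^4L^2$ extends them to $b<1/2$ close to $1/2$, depending on $\epsilon$.

The same kernel bound shows that, for $K\ge2$, the zero-data solution of $\Box a=P_KS$ on a unit interval satisfies
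$$\|a\|_{L^\infty L^2}+K^{-1}\|a\|_{L^2L^\infty}\lessapprox\|S\|_{L^2L^1}. \tag{2.6}$$

## 3. Estimates for currents

A *pair* $p=(u_1,u_2)$ consists of two signed functions of frequencies $M_1,M_2$. Put
$$M_p^+=\max M_i,\quad M_p^-=\min M_i,\quad \gamma_p=(M_p^-/M_p^+)^{1/2},\quad \|p\|=\|u_1\|_{X^b}\|u_2\|_{X^b}.$$
For $K\ge2$, let $A_K[p]$ be the retarded solution of $\Delta A_0=P_Kj_0(p)$ and $\Box\mathbf A=P_K\mathbb P\mathbf j(p)$.

**Proposition 3.** *Given $\epsilon>0$, the following hold on $[0,1]$ for all $b<1/2$ close enough to $1/2$ and all pairs supported in $0\le t\le1$.*

*(a)* $\displaystyle\sup_{t_1,t_2}\Big\|\int_{t_1}^{t_2}e^{\pm it|D|}P_K\mathbb P\mathbf j(q)\,dt\Big\|_2\lessapprox K^{1/2}\gamma_q\|q\|$.

*(b)* $\|A_K[q]\|_{L^2L^\infty}\lessapprox(M_q^-)^{1/2}\|q\|$, *and likewise for the advanced solution.*

*(c)* $\displaystyle\Big|\iint A_K^\mu[p]\,j_\mu(q)\Big|\lessapprox\gamma_p\gamma_q\|p\|\|q\|$.

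*(d) If $M_q^-\ll K$, then (c) holds for the spatial part alone. Suppose moreover that the low-frequency member of $q$ is a free wave $g$, not cut off in time and measured by $\|g(0)\|_2$. Then (a) and the spatial parts of (b) and (c) gain another factor $\gamma_q$.*

**Proof.**

**Step 0: reductions.** The current $P_Kj(p)$ vanishes unless $M_p^+\gtrsim K$ and $\gamma_p\gtrsim K^{-1/2}$. Its symbol is $O(\gamma_p^{-1})$. By Bernstein's inequality, all the estimates therefore hold for $b=1/4$ with a loss $K^C$.

By multilinear interpolation, it suffices to prove them for $b=1/2+\epsilon$ with smooth time cutoffs. The sharp cutoff in (a) is inserted afterwards using (X1). We normalize all members of pairs to have norm one.

The factors $e^{\pm t}$ can be absorbed into the time cutoffs. After conjugation by them, the retarded propagator is the multiplier $-R$, where
$$R=\big(|\xi|^2-(\tau-i)^2\big)^{-1}.$$
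Put $L=\langle|\tau|-|\xi|\rangle$ and $\theta=\min(1,L/K)^{1/2}$. For $|\xi|\sim K$,
$$|R|\sim\frac1{L(K+L)},\qquad |R|\lesssim(K\theta)^{-2},\qquad |R|\lessapprox K^{-1}L^{-2b}. \tag{3.1}$$
There are $O(\log K)$ dyadic values of $\theta$.

In the free-wave case of (d), replace $(u,g)$ by $(u/\chi,\chi g)$. Here $\chi(t)$ is a real Schwartz function, positive on the support of $u$, with Fourier support in $[-1,1]$.

**Step 1: the bilinear null structure.** For a pair $p$ write
$$(\tau,\xi)=(\tau_1-\tau_2,\xi_1-\xi_2),\qquad \lambda_i=\tau_i-\sigma_i|\xi_i|,$$
$$\tau^0=\sigma_1|\xi_1|-\sigma_2|\xi_2|,\qquad h=\big||\tau^0|-|\xi|\big|.$$
Let $\perp$ denote the component orthogonal to $\xi$. The two numbers $|\xi|^2-(|\xi_1|-|\xi_2|)^2$ and $(|\xi_1|+|\xi_2|)^2-|\xi|^2$ have sum $4|\xi_1||\xi_2|$ and product $4|\xi_1\times\xi_2|^2$. Therefore
$$|\mathbf j_\perp|^2\le\frac{|\xi_1\times\xi_2|^2}{|\xi|^2|\xi_1||\xi_2|}\lesssim\min(1,h/K). \tag{3.2}$$

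Call a frequency configuration *near* if $h\le4L$, and *far* otherwise. In the near region $|\mathbf j_\perp|\lesssim\theta$. In the far region $h\lesssim|\lambda_1|+|\lambda_2|$, because $h\le L+|\lambda_1|+|\lambda_2|$. In the free-wave case of (d), the modulation of $\chi g$ is at most one and can be dropped from this bound.

Call $p$ *high* if $M_p^-\ge C_0K$, with $C_0$ large. Otherwise $M_p^+\sim K$. Call $p$ a *beam* if it is high and $\sigma_1=\sigma_2$.

Let $U_i$ have space-time Fourier transform $|\tilde u_i|$. With a smooth cutoff to $|\xi|\sim K$ understood, define
$$\varrho_p(\tau,\xi)=\int|\tilde u_1||\tilde u_2|\,d\tau_1d\xi_1,\qquad \mathcal J_p(\tau,\xi)=\int|\mathbf j_\perp||\tilde u_1||\tilde u_2|\,d\tau_1d\xi_1.$$
Split $\mathcal J_p=\mathcal J_p^{\rm near}+\mathcal J_p^{\rm far}$. By (2.3) and (2.4),
$$\|\varrho_p\|_2\lessapprox\gamma_p^2(KM_p^+)^{1/2},\qquad \|\check\varrho_p\|_{L^1L^\infty}\lessapprox\gamma_p^2KM_p^+,\qquad \|\check\varrho_p\|_{L^\infty L^1}\lesssim1. \tag{3.3}$$
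Consequently
$$\|L^{-b}\mathcal J_p^{\rm near}\|_2\lessapprox\gamma_p^2(M_p^+)^{1/2},\qquad \int\varrho_p\varrho_q\lessapprox\gamma_p^2\gamma_q^2K\min(M_p^+,M_q^+). \tag{3.4}$$
For the second bound, put the pair with larger $M^+$ in $L^\infty L^1$ if it is high. Otherwise use $L^2$ twice.

**Step 2: the far region.** Let $\|a\|_W=\|a\|_{L^2_\xi L^1_\tau}$, so that
$$\|\check a\|_{L^\infty L^2}\lesssim\|a\|_W\lesssim\|L^ba\|_2.$$
For $a\ge0$ supported in $|\xi|\sim K$ we claim
$$\int a\,\mathcal J_p^{\rm far}\lessapprox K^{1/2}\gamma_p\begin{cases}\|a\|_W&\text{if $p$ is not a beam},\\ \|L^ba\|_2&\text{if $p$ is a beam}.\end{cases} \tag{3.5}$$
By symmetry assume $h\lesssim|\lambda_1|$. Put $\tilde G=|\lambda_1|^{1/2}|\tilde u_1|$, so that $\|G\|_2\lesssim1$, and put $\mathcal T=|\iint\check a\,U_2\bar G|$. By (3.2), the left side of (3.5) is $\lesssim K^{-1/2}\mathcal T$.

* If $p$ is not high, apply (2.3) and (2.4) to $P_{\lesssim M_1}(\check aU_2)$. This gives $\mathcal T\lessapprox(M_p^-M_2)^{1/2}\|a\|_W\lesssim K\gamma_p\|a\|_W$. In the free-wave case of (d), $u_2$ is the low-frequency member, and we get $K\gamma_p^2\|a\|_W$.
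* If $p$ is high with opposite signs, then $h\sim M_p^+$, so the left side is even $\lesssim(M_p^+)^{-1/2}\mathcal T$. Estimating $P_{\lesssim K}(U_2\bar G)$ in $L^1L^2$ gives $\mathcal T\lessapprox(KM_p^+)^{1/2}\|a\|_W$.
* If $p$ is a beam, then $\mathcal T\lesssim\|\check a\|_{L^2L^\infty}\lessapprox K\|L^ba\|_2$.

This proves (3.5). By duality, for every pair,
$$\|L^{-b}\mathcal J_p^{\rm far}\|_2\lessapprox K^{1/2}\gamma_p. \tag{3.6}$$

**Step 3: proof of (a) and (b).** For a high pair, $|\mathbf j_\perp|\sim\sin\angle(\xi_i,\xi)$. Fix a dyadic $\theta$. If $|\mathbf j_\perp|\lesssim\theta$ and either $\xi_i$ is fixed, then $\xi$ lies in a box of size $CK\times CK\theta\times CK\theta$. Young's inequality in $\tau$ and Cauchy–Schwarz in $\xi_1$ give
$$\Big\|\int_{|\mathbf j_\perp|\lesssim\theta}|\tilde u_1||\tilde u_2|\Big\|_W+\Big\|\int_{|\mathbf j_\perp|\lesssim\theta}\langle\lambda_1-\lambda_2\rangle^{1/2}|\tilde u_1||\tilde u_2|\Big\|_2\lesssim K^{3/2}\theta. \tag{3.7}$$
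It follows that every pair satisfies
$$\|R\mathcal J_p\|_W\lessapprox K^{-1/2}\gamma_p. \tag{3.8}$$
For the near part of a high pair, use (3.7) and $|R||\mathbf j_\perp|\lesssim K^{-2}\theta^{-1}$. For all other parts, use (3.1), (3.4) and (3.6).

The Fourier transform of a smooth time cutoff, evaluated at $\pm|\xi|-\tau$, is $O(L^{-2})=O(K|R|)$. So (3.8) implies (a).

For (b), estimates (2.4), (3.1), (3.4) and (3.6) give
$$\|\mathbf A_K[q]\|_{L^2L^\infty}\lessapprox\|L^{-b}\mathcal J_q\|_2\lessapprox(M_q^-)^{1/2}.$$
By Bernstein's inequality, the temporal component is bounded by $K^{-1/2}\gamma_q^{-1}\|\varrho_q\|_2\lessapprox(M_q^-)^{1/2}$. The improvements of (a) and (b) stated in (d) follow from (3.4) and the improved form of (3.5).

**Step 4: proof of (c) when one pair is not a beam.** Since $\overline{j(u_3,u_4)}=j(u_4,u_3)$, we may write $(\tau,\xi)=(\tau_3-\tau_4,\xi_3-\xi_4)$ for $q$. Primes refer to $q$. We must integrate $\prod|\tilde u_i|$ against
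$$\big|R\,\mathbf j_\perp\cdot\mathbf j'_\perp-|\xi|^{-2}j_0j_0'\big|,$$
which is symmetric in $p$ and $q$.

Suppose $q$ is not high. The temporal part is $\lessapprox\gamma_p\gamma_q$ by (3.4). The spatial part has three regions.

* If $q$ is far, (3.5) with $a=|R|\mathcal J_p$ and (3.8) give $\gamma_p\gamma_q$. In the free-wave case they give $\gamma_p\gamma_q^2$.
* If $q$ is near and $p$ is far, (3.1), (3.4) and (3.6) give $\gamma_p\gamma_q^2$.
* If both are near, the symbol is $O(K^{-2})$, and (3.4) gives $\gamma_p^2\gamma_q^2$.

This also completes the proof of (d).

Now suppose both pairs are high and $q$ has opposite signs. Then $|j_0'|\lesssim K/M_q^+$, and $L\gtrsim M_q^+$ where $q$ is near. So the temporal symbol, and the spatial symbol where $q$ is near, are $O((KM_q^+)^{-1})$. These are handled by (3.4). Where $q$ is far, use (3.5) and (3.8).

**Step 5: proof of (c) for two beams.** Put $v_i=\sigma_i\xi_i/|\xi_i|$. Then $|j_0|\sim1$ and $\mathbf j=j_0w$, where
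$$w=\frac{|\xi_1|v_1+|\xi_2|v_2}{|\xi_1|+|\xi_2|}.$$
With $\Omega=|\xi|^2-(\tau^0)^2\sim Kh$, direct calculation gives
$$|w_\perp|^2=\frac{\Omega}{|\xi|^2}\Big(1-\frac{|\xi|^2}{(|\xi_1|+|\xi_2|)^2}\Big),\qquad |v_1-v_2|^2=\frac{\Omega}{|\xi_1||\xi_2|},\qquad |v_{i\perp}|\sim|w_\perp|. \tag{3.9}$$
The symbol is comparable to $|\mathcal S|$, where $\mathcal S=R\,w_\perp\cdot w'_\perp-|\xi|^{-2}$.

Where both pairs are far, (3.9) gives $K^{-2}\lesssim|R||w_\perp||w'_\perp|$. This region therefore contributes $\lesssim\int|R|\mathcal J_p^{\rm far}\mathcal J_q^{\rm far}\lessapprox1$.

By symmetry it remains to treat the region where $q$ is near, so that $|w'_\perp|\lesssim\theta$. Fix $\theta$ dyadically and set
$$\omega=\min(|v_1-v_3|,|v_2-v_4|),\qquad \kappa=\frac K{\min(M_p^+,M_q^+)},\qquad \lambda=\lambda_1-\lambda_2,\qquad\lambda'=\lambda_3-\lambda_4.$$
We claim
$$|\mathcal S|\lesssim\frac{\omega}{K^2\theta}+\frac\kappa{K^2}+1_{|w_\perp|\lesssim\theta}\frac{\langle\lambda\rangle^{1/2}\langle\lambda'\rangle^{1/2}}{K^3\theta^2}. \tag{3.10}$$
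If $|w_\perp|\gg\theta$, then $\omega\gtrsim|w_\perp|$ and the first term suffices. If $|\tau|>2|\xi|$, then $\theta\sim1$ and $|\lambda|,|\lambda'|\gtrsim K$, so the last term suffices.

Otherwise $R^{-1}=\Omega+O(K\langle\lambda\rangle)$, and (3.9) gives
$$|R^{-1}\mathcal S|\lesssim\theta|w-w'|+\kappa^2\theta^2+\langle\lambda\rangle/K.$$
The same bound holds with $\lambda'$ in place of $\lambda$. Also
$$|w-w'|\le\omega+|v_1-v_2|+|v_3-v_4|\lesssim\omega+\kappa\theta.$$
Together with (3.1), this proves (3.10).

The second term of (3.10) is handled by (3.4). The third is handled by Cauchy–Schwarz and (3.7).

For the first term, write $|\tilde u_i|=\langle\lambda_i\rangle^{-b}G_i$ and apply Cauchy–Schwarz, grouping $G_1$ with $G_3$ and $G_2$ with $G_4$. It suffices to show, for fixed $(\tau_1,\xi_1)$ and $(\tau_3,\xi_3)$, that
$$\int_{\xi\in B}\int\frac{|v_2-v_4|}{\langle\lambda_2\rangle^{2b}\langle\lambda_4\rangle^{2b}}\,d\tau\,d\xi\lesssim K^2\theta, \tag{3.11}$$
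and the same with $(1,3)$ and $(2,4)$ exchanged. Here $B$ is the box from Step 3 with axis $\xi_3$.

Integration in $\tau$ leaves $\int_B|\nabla\Phi|\langle\Phi\rangle^{-2b}d\xi$, where
$$\Phi(\xi)=\lambda_2-\lambda_4=\tau_1-\tau_3-\sigma_2|\xi_1-\xi|+\sigma_4|\xi_3-\xi|,\qquad\nabla\Phi=v_2-v_4.$$
On any line, $\Phi$ has $O(1)$ intervals of monotonicity. So the integral of $|\partial_e\Phi|\langle\Phi\rangle^{-2b}$ along a line of direction $e$ is $O(1)$. Apply this in the three axis directions of $B$. Each face of $B$ has area $O(K^2\theta)$, which proves (3.11). The exchanged estimate is identical. ∎

## 4. Induction on time scales

Put
$$\beta=3-2\sqrt2,\qquad\delta=s-\tfrac12,\qquad\eta=r-\tfrac12.$$
The hypothesis $s>2-\sqrt2$ says that $2\delta>\beta$. Note that $\beta>1/6$. Lowering $s$ and $r$, we may assume $\delta<1/4$ and $0<2\eta<2\delta-\beta$. We may also assume $T\le1$.

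Fix $\epsilon\ll\eta$. Then fix $\frac12-\epsilon<b<b_1<\frac12$, with $b$ admissible in (2.4), (2.5) and Proposition 3.

Consider a Coulomb solution in $\mathcal E^{s,r}$. Constants may depend on it, on $T$, and on $\alpha$ below. We have
$$\|f_N\|_{L^\infty L^2}\lesssim N^{-\delta},\qquad\|\nabla_{t,x}P_K\mathbf A\|_{L^\infty L^2}\lesssim K^{1/2-\eta}. \tag{4.1}$$
For $0\le\alpha\le1$, consider the property
$$\|1_If_N\|_{X^{b_1}}\lesssim N^{-\delta}\quad\text{for all $N$ and all $I\subset[0,T]$ with }|I|\le N^{-\alpha}. \tag{$H_\alpha$}$$
By (1.2), $\mathcal N\in L^\infty H^{\delta-1}$. Hence $(H_1)$ follows from (X3).

**Lemma 4.** *Assume $(H_\alpha)$. Let $|I|\le N_0^{-\alpha}$ and $2\le K\lesssim N_0$. The following hold on $I$.*

*(i) If $q$ is supported in $I$ and $M_q^+\lesssim N_0$, then*
$$\Big|\iint P_KA^\mu\,j_\mu(q)\Big|\lessapprox K^{-\eta}\gamma_q\|q\|.$$
*Both refinements in Proposition 3(d) hold for this estimate.*

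*(ii) With $\|Z\|_{Y_K}=\|Z\|_{L^2L^2}+K^{-1}\|Z\|_{L^1L^\infty}$,*
$$\|Z\,P_{\le K}\mathbf A\|_{L^1L^2}+\|Z\,P_{<K}\mathbf A\|_{L^1L^2}\lessapprox K^{1/2}\|Z\|_{Y_K}.$$

**Proof.**

**Step 1: the threshold frequency.** Set
$$n_M=\max(1,M/N_0)^\alpha,\qquad\Theta=N_0^{(1-\alpha)/2},\qquad\nu_M=\min(n_M,\Theta),\qquad M_*=N_0\Theta^{1/\alpha},$$
with $M_*=\infty$ if $\alpha=0$. Note that $N_0|I|\le\Theta^2$. We claim
$$\nu_M+(K|I|)^{1/6}\nu_M^{2/3}\lesssim M^\beta\qquad\text{for }K\lesssim\min(M,N_0). \tag{4.2}$$
This is clear if $M\le N_0$ or $\alpha=0$.

Otherwise the left side is $\lesssim\Theta^{1/3}\nu_M^{2/3}$. The logarithm of this quantity is affine in $\log M$ on $[N_0,M_*]$ and constant afterwards. At $M=N_0$ the quantity is at most $N_0^{1/6}$. At $M=M_*$ it equals
$$\Theta=M_*^{\alpha(1-\alpha)/(1+\alpha)}\le M_*^\beta,\qquad\text{since}\quad\max_{0\le\alpha\le1}\frac{\alpha(1-\alpha)}{1+\alpha}=3-2\sqrt2.$$
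This proves (4.2).

From now on $p$ ranges over the pairs $(1_If_{M_1},1_If_{M_2})$, and $c_p=(M_1M_2)^{-\delta}$. By (X2) and $(H_\alpha)$,
$$\|1_If_M\|_{X^b}\lesssim n_M^{1/2}M^{-\delta},\qquad\text{so}\quad\|p\|\lesssim n_{M_p^+}c_p.$$
We shall repeatedly use
$$\sum_{M_p^+\gtrsim K}\gamma_pc_p(M_p^+)^\beta\lesssim K^{\beta-2\delta}\le K^{-2\eta}. \tag{4.3}$$

**Step 2: the cubic source.** Let $V_K=P_K|\phi|^2$, and let $V_{K,p}$ be the contribution of $p$. Use (2.3) and (2.4), with the higher-frequency factor in $L^\infty L^2$. For every $K\ge1$ this gives
$$\|V_{K,p}\|_{L^2L^2}\lessapprox\Big(\frac{\min(K,M_p^-)\,n_{M_p^-}}{M_p^+}\Big)^{1/2}c_p\lesssim\gamma_pc_p\max(1,K/N_0)^{1/2}. \tag{4.4}$$
For $K\lesssim N_0$ we also have
$$\|V_{K,p}\|_{L^1L^\infty}\lessapprox K\gamma_pc_p\nu_{M_p^+}.$$
If $M_p^+\lesssim M_*$, this follows from (2.3) and (2.4). If $M_p^+\gg M_*$, Bernstein's inequality gives the bound $|I|K^3c_p/M_p^+\lesssim K\Theta c_p$, because $M_*\ge N_0\Theta$.

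Interpolating the last two displays and using (4.2) and (4.3), we obtain
$$\|V_K\|_{L^1L^6}\lessapprox K^{1/2}\sum_p\gamma_pc_p(K|I|)^{1/6}\nu_{M_p^+}^{2/3}\lesssim K^{1/2-2\eta}\qquad(K\lesssim N_0). \tag{4.5}$$

Split $|\phi|^2=V^{\rm lo}+V^{\rm hi}$ at frequency $CN_0$, with $C$ large. For $1\le K\lesssim N_0$ we claim
$$\|P_K(V^{\rm lo}\mathbf A)\|_{L^1L^2}\lessapprox K^{1/2-2\eta},\qquad\|P_{\lesssim K}(V^{\rm hi}\mathbf A)\|_{L^2L^1}\lesssim N_0^{-1/2-\eta}. \tag{4.6}$$
The first bound has three contributions.

* For $P_1\mathbf A\in L^\infty_{t,x}$, use (4.4).
* For $V_{K'}$ with $K'\lesssim K$, use (4.5) and $P_{>1}\mathbf A\in L^\infty L^3$.
* For $K'\gg K$, only $P_{\sim K'}\mathbf A$ contributes. Use (4.1), (4.5) and Bernstein's inequality from $L^{3/2}$ to $L^2$.

For the second bound, (4.1) and (4.4) give the sum $\sum_{K'\gg N_0}K'^{-1/2}K'^{C\epsilon-2\delta}(K'/N_0)^{1/2}$, which is acceptable.

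**Step 3: decomposition of the potential.** If $M_p^+>CM_*$ and $P_Kj(p)\ne0$, then $M_1\sim M_2$. By Cauchy–Schwarz in $x$,
$$\|j(p)\|_{L^2L^1}\lesssim|I|^{1/2}c_p\le N_0^{-1/2}\Theta c_p\lesssim N_0^{-1/2}(M_p^+)^\beta c_p.$$
Solving (2.1) from the left endpoint of $I$, we can therefore write
$$P_KA=A_K^{\rm free}+\sum_{M_p^+\le CM_*}A_K[p]+A_K^{\rm rough}. \tag{4.7}$$

The term $A_K^{\rm free}$ comes from the data and the source $V^{\rm lo}\mathbf A$. By (4.1) and (4.6), it is a superposition of time-truncated, divergence-free spatial free waves whose $L^2$ norms total $\lesssim K^{-1/2-\eta}$.

The term $A_K^{\rm rough}$ comes from $V^{\rm hi}\mathbf A$ and the remaining pairs. Its source has $L^2L^1$ norm $\lesssim N_0^{-1/2-\eta}$.

**Step 4: proof of (i).** For the first term of (4.7), use Proposition 3(a). For the sum, use Proposition 3(c) with (4.2) and (4.3), noting that $n_M\lesssim\nu_M$ when $M\le CM_*$. For the last term, duality and the advanced version of Proposition 3(b) give
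$$N_0^{-1/2-\eta}(M_q^-)^{1/2}\|q\|\lesssim K^{-\eta}\gamma_q\|q\|.$$
The refinements in (d) apply to each term.

**Step 5: proof of (ii).** It suffices to split each $P_{K_1}\mathbf A$, $K_1\le K$, into pieces $a$ for which the numbers
$$\min\big(K^{-1/2}\|a\|_{L^2L^\infty},\,K^{1/2}\|a\|_{L^\infty L^2}\big)$$
have sum $\lessapprox1$. For $K_1=1$ this is immediate. For $K_1\ge2$ use (4.7).

The free part is controlled in the first norm by (2.4). The rough part is controlled in the second norm by (2.6). Pairs with $M_p^+\lesssim K$ are controlled in the first norm by Proposition 3(b).

For $K\ll M_p^+\le CM_*$, estimate (2.6) and Proposition 3(a) bound the minimum by
$$c_p\min\big(K^{-1/2}K_1|I|^{1/2},\ (K/K_1)^{1/2}\nu_{M_p^+}\big)\le c_p(K|I|)^{1/6}\nu_{M_p^+}^{2/3}.$$
This is summable by (4.2) and (4.3). ∎

**Proposition 5.** *If $(H_\alpha)$ holds and $|I|\le N^{-\alpha}$, then $\|1_IP_N\mathcal N\|_{X^{-b}}\lesssim N^{-\delta}$.*

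**Proof.** By (X1) we may enlarge $I$ so that $|I|=\min(T,N^{-\alpha})$. Test (2.2) against $g$ of frequency $N$, supported in $I$, with $\|g\|_{X^b}\le1$. Put $\psi=\Lambda^{-1/2}g$. Decompose
$$A=\sum_KP_KA,\qquad|\mathbf A|^2=\sum_KP_K\mathbf A\cdot(P_{\le K}\mathbf A+P_{<K}\mathbf A),\qquad f=\sum_Mf_M.$$
The linear term is harmless. So are the terms with $K=1$, since (4.1) and (2.1) give $P_1A\in L^\infty_{t,x}$.

For $K\ge2$, (4.1) and Lemma 4(ii) bound each cubic term, on any interval to which the lemma applies, by
$$K^{C\epsilon-\eta}\|P_{\lesssim K}(\phi_M\bar\psi)\|_{Y_K}. \tag{4.8}$$

*Terms with $2\le K\lesssim N$.* Here $M\lesssim N$, and we take $N_0=N$. By (2.3)–(2.5), the norm in (4.8) is $\lessapprox(M/N)^{1/2}M^{-\delta}$. Here we used that $M\ll N$ forces $K\sim N$. Together with Lemma 4(i), this bounds the total by
$$\sum_K\sum_{M\lesssim N}K^{C\epsilon-\eta}(M/N)^{1/2}M^{-\delta}\lesssim N^{-\delta}.$$

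*Terms with $K\gg N$.* Cut $I$ into $n\lesssim(K/N)^\alpha\le K/N$ equal intervals $I'$ of length at most $K^{-\alpha}$. On each of them take $N_0=K$. In the quadratic terms, $M\sim K$.

For the spatial quadratic term, use (X4) and both refinements of Lemma 4(i). The bound is
$$K^{C\epsilon-\eta-\delta}\Big[(nN/K)^{1/2}+(nN/K)|I|^{b-1/2}\Big]\lessapprox K^{-\eta-\delta}.$$

For the temporal term we work on all of $I$. Separate the source pairs with $M_p^-\ll K$ from the rest, writing $P_KA_0=a'+a''$. By (2.4), (X2) and (4.1),
$$\|a'\|_{L^2L^2}\lessapprox n^{1/2}K^{-1-2\delta},\qquad\|a''\|_{L^\infty L^1}\lesssim K^{-2-2\delta}.$$
Pair $a'$ with $\|f_M\|_{L^\infty L^2}\lesssim K^{-\delta}$. Pair $a''$ with $\|f_M\|_{L^2L^\infty}\lessapprox n^{1/2}K^{1-\delta}$. The form $j_0$ costs $(K/N)^{1/2}$, and $\|g\|_{L^2L^\infty}\lessapprox N$. The result is $\lessapprox(nN/K)^{1/2}K^{-3\delta}$.

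For the cubic term on $I'$ with $M\sim K$, estimate (4.8) gives
$$K^{C\epsilon-\eta-\delta-1/2}\|\psi\|_{L^2_{I'}L^\infty}.$$
If $M\ll K$, both potentials have frequency $\sim K$. Putting them in $L^\infty L^2$ and $\phi_M$ in $L^2L^\infty$ gives the same bound after summation in $M$. Finally,
$$\sum_{I'}\|\psi\|_{L^2_{I'}L^\infty}\lessapprox(nN)^{1/2}\lesssim K^{1/2}.$$

Thus each $K\gg N$ contributes $\lessapprox K^{-\eta-\delta}$, and the sum is $\lesssim N^{-\delta}$. ∎

## 5. Proof of Theorem 1

**Regularity.** Put $c=b_1-b>0$. Assume $(H_\alpha)$. By Proposition 5 and the dual of (X1),
$$\|1_IP_N\mathcal N\|_{X^{-b_1}}\lesssim N^{-\delta-c\alpha}\qquad\text{for }|I|\le N^{-\alpha}.$$
Add $O(N^{c\alpha})$ consecutive intervals and apply (X3). This proves $(H_{(1-c)\alpha})$.

Starting from $(H_1)$, finitely many steps give $(H_\alpha)$ with $\alpha>0$ as small as we like. By (X2),
$$\|1_{[0,T]}f_N\|_{X^{b_1}}\lesssim N^{\alpha/2-\delta}.$$
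So every Coulomb solution in $\mathcal E^{s,r}$ satisfies $(H_0)$ after an arbitrarily small decrease of $\delta$. We make this decrease, keeping $2\delta-\beta>2\eta$.

**Differences.** Take two such solutions with the same data, and let $I=[0,T']$. On $I$ define the finite quantities
$$d=\sup_NN^\delta\|1_I(f_N-f'_N)\|_{X^{b_1}\cap L^\infty L^2},\qquad e=\sup_KK^{\eta-1/2}\|\nabla P_K(\mathbf A-\mathbf A')\|_{L^\infty L^2}.$$
Apply Section 4 with $\alpha=0$. No interval is subdivided, and (4.5) holds for all $K$ with an extra factor $|I|^{1/6}$. Thus the first bound in (4.6) holds for all of $|\phi|^2\mathbf A$, with the same extra factor.

Every estimate in Section 4 is an estimate for a multilinear expression. It uses only the norms appearing in $d$ and $e$, and the data of $\mathbf A$ at the left endpoint of $I$. Those data agree for the two solutions. We may therefore subtract the equations and put the difference in one factor at a time.

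For the potential, use Proposition 3(a), (4.6) and the energy inequality. For $K=1$, bound the quadratic source by Bernstein's inequality. For $f$, use Proposition 5, (X1) and (X3). We obtain
$$e\lesssim d+|I|^{1/6}e,\qquad d\lesssim|I|^c(d+e).$$
Hence $d=e=0$ for small $T'$, and then $A_0=A_0'$ by (2.1). The constants depend only on bounds valid on all of $[0,T]$. Finitely many repetitions therefore give uniqueness on $[0,T]$. ∎

## 6. Proof of Theorem 2

Fix $\psi^0$ with $\widehat{\psi^0}\in C_c^\infty$. For large $M$ take the data
$$\phi(0)=2\Lambda^{-1/2}(e^{iMx_1}\psi^0),\qquad D_t\phi(0)=0,\qquad\mathbf A(0)=E(0)=0.$$
The charge density vanishes, so the Gauss constraint holds and $A_0(0)=0$. Also $\|\phi(0)\|_{H^{1/2}}\lesssim\|\psi^0\|_2$, uniformly in $M$. Let $(A,\phi)$ be the smooth Coulomb solution [EM, KM].

**Step 1: the limit $M\to\infty$.** Write $f_\sigma=e^{iM(x_1+\sigma t)}\psi_\sigma$, so that $\psi_\pm(0)=\psi^0$. Put
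$$U_M=(\psi_+,\psi_-,\mathbf A,\partial_t\mathbf A)\in\mathcal Z:=H^2\times H^2\times H^{5/2}\times H^{3/2}.$$
After eliminating $A_0$, equations (2.1) and (2.2) take the form
$$U_M(t)=S_M(t)U^0+\sum_{k\in\{0,\pm2,\pm4\}}\int_0^tS_M(t-t')\,e^{ikMt'}\,\mathcal P_{M,k}(U_M(t'))\,dt'. \tag{6.1}$$
Here $S_M$ acts on $(\mathbf A,\partial_t\mathbf A)$ as the wave group. On $\psi_\sigma$ it has symbol $e^{i\sigma t(|Me_1+\zeta|-M)}$, which tends to $e^{i\sigma t\zeta_1}$.

The $\mathcal P_{M,k}$ are polynomial maps on $\mathcal Z$ with bounds independent of $M$. Indeed, at the frequencies $Me_1+\zeta$ and $Me_1+\zeta'$, the symbols $j_\mu$ are $O(\langle\zeta-\zeta'\rangle^{1/2})$. Since $H^2$ is an algebra, the currents lie in $H^{3/2}$, and their Fourier transforms are locally bounded. Therefore
$$\langle\xi\rangle^{1/2}|\hat A_\mu|\in\langle\xi\rangle^{-2}L^2+L^1(|\xi|\le1).$$
Convolution with such a function is bounded on $\langle\xi\rangle^{-2}L^2$, which controls the terms $A^\mu j_\mu$. The terms $|\phi|^2\mathbf A$ and $|\mathbf A|^2\phi$ are bounded because $\Lambda^{-1/2}\le1$.

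As $M\to\infty$, we have the pointwise limits
$$\mathbf j\to e_1,\qquad j_0\to\tfrac12(\sigma_1+\sigma_2),\qquad\Lambda^{-1/2}\to0,\qquad\mathcal L_\sigma\to0.$$
By dominated convergence, $\mathcal P_{M,k}$ converges pointwise on $\mathcal Z$, and hence uniformly on compact sets. Keeping only $k=0$ gives the limit system
$$(\partial_t-\sigma\partial_1)\psi_\sigma=i(\sigma A_1-A_0)\psi_\sigma,$$
$$\Delta A_0=|\psi_+|^2-|\psi_-|^2,\qquad\Box\mathbf A=\mathbb P\big[(|\psi_+|^2+|\psi_-|^2)e_1\big]. \tag{6.2}$$
This system is explicitly solvable. With $\varrho=|\psi^0|^2$, we have $|\psi_\sigma|^2=\varrho(x+\sigma te_1)$. This determines $A$, and $A$ determines the phases. So (6.2) has a solution $U_\infty\in C([0,1];\mathcal Z)$ with data $U^0$.

The function $U_\infty$ satisfies (6.1) up to an error $o(1)$ in $C([0,1];\mathcal Z)$. For $k=0$ this follows from compactness of $U_\infty([0,1])$. For $k\ne0$ it follows from compactness and the Riemann–Lebesgue lemma. The maps $\mathcal P_{M,k}$ are uniformly Lipschitz on bounded sets. Gronwall's inequality therefore gives $U_M\to U_\infty$ in $C([0,1];\mathcal Z)$.

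**Step 2: the limit field is large.** By (6.2), the limit potential satisfies
$$\big|(\partial_t+i|\xi|)\hat{\mathbf A}(t_*,\xi)\big|=|(e_1)_\perp|\,|\hat\varrho(\xi)|\,\Big|\int_0^{t_*}e^{-it|\xi|}\big(e^{it\xi_1}+e^{-it\xi_1}\big)dt\Big|.$$
Put $k=|\xi|$ and $u=1-\xi_1/k$, and restrict to $0<u<1$. Then $|(e_1)_\perp|^2\ge u$. The first time integral has modulus $2|\sin(t_*ku/2)|/(ku)$, and the second is at most $2/k$.

Now choose
$$\psi^0=a\,(C_1N)^{3/2}\Psi(C_1Nx),\qquad\|\Psi\|_2=1,\quad\hat\Psi\in C_c^\infty.$$
For a fixed large $C_1$, we have $a^2/2\le|\hat\varrho|\le a^2$ on $|\xi|\le2N$. In Coulomb gauge, $\|P_NF\|_2\gtrsim\|P_N\nabla_{t,x}\mathbf A\|_2$. Integrating against $k^2\,dk\,du$ gives, for large $N$,
$$N^{-1}\|P_NF_\infty(t_*)\|_2^2\gtrsim\frac{a^4}N\int_{k\sim N}\Big(\int_0^1\frac{\sin^2(t_*ku/2)}u\,du-C\Big)dk\gtrsim a^4\log N.$$
This lower bound uses only $\nabla_{t,x}\mathbf A$. By Step 1 it passes to the exact solutions for large $M$.

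Choose first $a$ so small that $\|\phi(0)\|_{H^{1/2}}<\varepsilon$. Then choose $N$ so large that $a^2\sqrt{\log N}\gg1/\varepsilon$. Finally choose $M$ large. ∎
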